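# A short proof of the 3^c·c·k bound for connectivity-c mimicking networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chalermsook, Das, Laekhanukit and Vaz proved that every graph with $m$ edges and $k$ terminals has a connectivity-$c$ mimicking network of size $3^c ck$, computable deterministically in time $2^{O(c^2)}k^2m^2$. Most of their proof is an algorithm for finding a "violating cut". We replace that algorithm by one observation: if the boundary edges are revealed one at a time, then as soon as a violating cut exists, a single important cut of size less than $2c$ is violating. The resulting proof uses only augmenting paths and submodularity, and it improves the running time to $2^{O(c)}k^2m$.

## 1. Introduction

Let $G$ be an undirected graph with $n$ vertices, $m$ edges, positive integer capacities, and a set $T$ of $k\ge1$ terminals. For a vertex set $U$, let $d(U)$ be the capacity of the edges leaving $U$. For disjoint vertex sets $P,Q$, a *$(P,Q)$-cut* is a set $U$ with $P\subseteq U$ and $U\cap Q=\emptyset$. Let $\lambda(P,Q)$ be the minimum of $d(U)$ over these cuts.

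Fix an integer $c\ge 1$. A graph $H$ containing a copy of $T$ is a *connectivity-$c$ mimicking network* for $G$ if

$$\min\{c,\lambda_H(P,Q)\}=\min\{c,\lambda_G(P,Q)\}\qquad\text{for all disjoint }P,Q\subseteq T.$$

We assume that $G$ has no isolated vertices, since isolated terminals can be copied to $H$ and other isolated vertices can be dropped. Thus $k\le n\le 2m$.

**Theorem.** *There is a connectivity-$c$ mimicking network $H$ for $G$, a multigraph with unit capacities, such that*

$$|V(H)|+|E(H)|\le 3^c\,c\,k.$$

*A deterministic algorithm finds it in time $O(16^c c^4k^2m)$.*

This implies the main theorem of Chalermsook, Das, Laekhanukit and Vaz [1], whether size counts vertices or edges.

### Previous work

The proof in [1], in the style of Chuzhoy's well-linked decomposition [2], splits the graph along violating cuts and contracts the final parts. Its difficult step is finding a violating cut, which it does in three stages:

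1. It generalizes the task to a constrained cut problem with five parameters.
2. It recursively reduces that problem to $2^{O(c^2)}$ one-sided instances, by guessing boundary partitions and gluing cuts.
3. It solves each one-sided instance by assembling several important cuts, using cut profile vectors and a multi-round greedy packing.

Liu, Peng and Sellke [3] independently obtained size $f(c)k$ for a function $f$. The two groups, together with Kook, then obtained $O(kc^4)$ edges in time $m(c\log n)^{O(c)}$ [4]. The best known size bound is $O(kc^3)$, due to Liu [5]. Randomized polynomial-time algorithms attain it up to logarithmic factors [5, 6]. See [7] for a recent overview.

For large $c$, these polynomial bounds are much better than $3^cck$, but their proofs need more machinery. They add to a decomposition the matroid-based cut-covering method of Kratsch and Wahlström [8], recently derandomized by Koana and Kumabe [9]. Their algorithms also use expander decompositions or sparsest-cut approximations.

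### What is new

We keep the split-and-contract scheme of [1], and reprove everything we need about it.

- **Finding a violating cut (Lemma 4).** This is the main contribution. All three stages above are replaced by one loop around the textbook branching for important cuts.
- **Counting (Lemma 2).** One convex potential counts vertices and edges together. It replaces the two-parameter recursion of [1] and its separate treatment of $c=2$.
- **Running time.** The factor $2^{O(c^2)}$ becomes $2^{O(c)}$, and $m^2$ becomes $m$.

Lemma 1 is the contraction lemma of [1], proved here by shifting a cut instead of rerouting paths. Lemma 3 is the important-cut branching of Marx [10] and Chen, Liu and Lu [11], included with its proof.

Revealing edges one at a time is in the spirit of iterative compression [12]. Related cut-finding problems for unbreakable decompositions have been solved by colour coding [13] and by pushing to important separators [14].

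We use only two facts without proof.

- **Submodularity:** $d(A\cup B)+d(A\cap B)\le d(A)+d(B)$.
- **Ford–Fulkerson:** in a unit-capacity multigraph with $N$ vertices and edges in total, $O(pN)$ time suffices to certify $\lambda(P,Q)\ge p$ or to find the largest minimum $(P,Q)$-cut. That cut consists of the vertices that cannot reach $Q$ in the residual graph of a maximum flow.

## 2. The construction

Let $V=V(G)$. Replace each edge of capacity $\gamma$ by $\min\{\gamma,c\}$ parallel unit edges. Join each terminal $t$ to a new vertex $t'$ by $c$ parallel edges, and let $t'$ be the terminal in place of $t$. A cut of size less than $c$ cannot separate $t$ from $t'$, so the values $\min\{c,\lambda(P,Q)\}$ between terminal sets do not change.

We work in this multigraph from now on. It has $O(cm)$ edges. The set $V$ contains no terminal, and $d(V)=ck$.

For $A\subseteq X\subseteq V$, with $X$ understood from context, define:

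- $\ell(A)$, the number of edges between $A$ and $X\setminus A$;
- $w(A)$, the number of edges between $A$ and the vertices outside $X$.

Call $A$ a *split* of $X$ (a violating cut in [1]) if

$$\ell(A)<\min\{c,\ w(A),\ w(X\setminus A)\}.$$

**Algorithm.** Start with the single part $V$. While some part $X$ has a split $A$, replace $X$ by $A$ and $X\setminus A$. Finally, merge each part into one vertex and delete loops. The result is $H$.

Consider a split with $\ell=\ell(A)$, and put $b=d(X)$, $b_1=d(A)$ and $b_2=d(X\setminus A)$. Since $b_1=w(A)+\ell$ and $b_2=w(X\setminus A)+\ell$, we have

$$b_1+b_2=b+2\ell\qquad\text{and}\qquad 2\ell+1\le b_1,b_2\le b-1. \tag{1}$$

The boundary size therefore strictly decreases and stays positive, so the splitting recursion has at most $ck$ levels.

**Lemma 1.** *$H$ is a connectivity-$c$ mimicking network.*

*Proof.* The cuts of $H$ correspond to the cuts that divide no final part. It therefore suffices to turn any cut $U$ with $d(U)<c$ into such a cut, without increasing $d(U)$ or moving a terminal.

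Let $X$ be a final part and let $A=U\cap X$. We have $\ell(A)\le d(U)<c$, and $A$ is not a split. So one of $A$ and $X\setminus A$ has at most $\ell(A)$ edges to the outside of $X$. Move that set to the other side of the cut. This removes the $\ell(A)$ cut edges inside $X$ and creates at most $\ell(A)$ new cut edges. Now $X$ is undivided and no other vertex has moved. Repeat for each final part. ∎

**Lemma 2.** *$|V(H)|+|E(H)|\le 3^cck$.*

*Proof.* Define

$$a_j=\tfrac12\left(3^{\min\{c,\lfloor j/2\rfloor\}}-1\right),\qquad \psi(b)=a_1+\dots+a_b.$$

The sequence $a_j$ is nondecreasing, so $\psi$ is convex. For $0\le\ell<c$,

$$\psi(2\ell+1)+\ell+1=1+3+\dots+3^\ell=a_{2\ell+2}.$$

For any split, (1) and convexity now give

$$
\begin{aligned}
\psi(b_1)+\psi(b_2)+\ell+1
&\le \psi(b-1)+\psi(2\ell+1)+\ell+1\\
&=\psi(b-1)+a_{2\ell+2}\ \le\ \psi(b),
\end{aligned}
$$

where the last step uses $b\ge 2\ell+2$.

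Follow the graph obtained by merging each current part into a vertex. Initially it has $k+1$ vertices and $ck$ edges. A split adds one vertex and $\ell$ edges to it, and lowers the nonnegative potential $\sum_X\psi(d(X))$ by at least $\ell+1$. Since $a_1=0$,

$$
\begin{aligned}
|V(H)|+|E(H)|&\le k+1+ck+\psi(ck)\\
&\le k+1+ck+(ck-1)\,\frac{3^c-1}{2}\ \le\ ck\,\frac{3^c+3}{2}\ \le\ 3^cck.\qquad ∎
\end{aligned}
$$

## 3. Finding a split

### The standard branching

Let $K$ be a multigraph with $N$ vertices and edges in total, and with a distinguished sink $z$. In this subsection, $d$ and $\lambda$ refer to $K$. Call a set $A\not\ni z$ *closed* if $d(A')>d(A)$ for every $A'\supsetneq A$ with $z\notin A'$.

**Lemma 3.** *Given a vertex $v\ne z$, one can list at most $16^c$ subsets of $V(K)\setminus\{z\}$, in time $O(16^ccN)$, with the following property. For every closed set $A\ni v$ with $d(A)<2c$, some listed set $R$ satisfies $v\in R\subseteq A$ and has no edge to $A\setminus R$.*

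*Proof.* Run the following procedure, starting from $(P,Q)=(\{v\},\{z\})$.

> **Branch$(P,Q)$**
>
> 1. If $\lambda(P,Q)\ge 2c$, return. Otherwise let $R$ be the largest minimum $(P,Q)$-cut.
> 2. If $R$ has a neighbour $u\notin R\cup Q$, choose one and call Branch$(R\cup\{u\},Q)$ and Branch$(R,Q\cup\{u\})$. Otherwise list $R$.

Let $e(P,Q)$ be the number of edges between $P$ and $Q$. Neither $\lambda$ nor $e$ decreases when $P$ and $Q$ grow. The first recursive call increases $\lambda$, because $R$ is the largest minimum cut. The second increases $e$. A call that reaches step 2 has $e+\lambda\le2\lambda\le 4c-2$. Hence the recursion has depth at most $4c-1$, and there are fewer than $16^c$ calls. Each takes $O(cN)$ time.

Now fix $A$ as in the statement, and say that a call is *consistent* if $A$ is a $(P,Q)$-cut. The initial call is consistent, and every consistent call reaches step 2. In such a call, $A\cap R$ is a $(P,Q)$-cut, so $d(A\cap R)\ge d(R)$. Submodularity gives $d(A\cup R)\le d(A)$, and since $A$ is closed, $R\subseteq A$.

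Thus, if a consistent call branches, one of its two children is consistent. So some consistent call lists its set $R$. All edges leaving this $R$ end in $Q$, and hence outside $A$. ∎

### Revealing the boundary one edge at a time

A split needs many boundary edges on both sides, so enlarging one side may starve the other. We therefore send the boundary edges to a common sink. The requirement on the other side then becomes an upper bound on a cut size, which is preserved when we enlarge to a closed set. This cut may be large, but it is small if we use the shortest prefix of the boundary edges that admits a split.

Write $\operatorname{vol}(X)$ for the sum of the degrees of the vertices of $X$.

**Lemma 4.** *Let $X\subseteq V$ have $b=d(X)\ge1$. In time $O(16^c\,c\,b\operatorname{vol}(X))$, one can find a split of $X$ or determine that there is none.*

*Proof.* Order the edges leaving $X$, and let $v_1,\dots,v_b$ be their ends in $X$, with repetition. Form $K_i$ from the subgraph induced on $X$ by adding a sink $z$ and the edges $zv_1,\dots,zv_i$. The algorithm is:

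> For $i=1,\dots,b$, apply Lemma 3 to $K_i$ with $v=v_i$. If a listed set is a split of $X$, return it.

This meets the time bound. Assuming that $X$ has a split, we show that one is listed.

For $A\subseteq X$, let $w_i(A)=|\{j\le i: v_j\in A\}|$. The number of edges leaving $A$ in $K_i$ is

$$d_i(A)=\ell(A)+w_i(A).$$

Call $A$ an *$i$-split* if $\ell(A)<\min\{c,\,w_i(A),\,w_i(X\setminus A)\}$. Since $w_i(X)=i$, this is equivalent to

$$\ell(A)<c,\qquad \ell(A)<w_i(A),\qquad d_i(A)<i. \tag{2}$$

Every $i$-split is a split, every split is a $b$-split, and there is no $0$-split.

**Take the least $i$ for which an $i$-split exists, and an inclusion-maximal $i$-split $A$ containing $v_i$.** There is one containing $v_i$ because the complement in $X$ of an $i$-split is an $i$-split.

*(a) $d_i(A)<2c$.* Passing from $i$ to $i-1$ lowers the weight of $A$ by one and leaves the weight of $X\setminus A$ unchanged. Since $A$ is not an $(i-1)$-split, $w_i(A)-1\le\ell(A)$. Hence $d_i(A)\le 2\ell(A)+1<2c$.

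*(b) $A$ is closed in $K_i$.* Suppose that $A\subsetneq A'\subseteq X$ and $d_i(A')\le d_i(A)$. Then $w_i(A')\ge w_i(A)$, and therefore $\ell(A')\le\ell(A)$. So $A'$ satisfies (2), contradicting the maximality of $A$.

By (a), (b) and Lemma 3, some listed set $R$ satisfies $v_i\in R\subseteq A$ and has no edge to $D=A\setminus R$.

*(c) $R$ is an $i$-split.* We have $\ell(A)=\ell(R)+\ell(D)$ and $w_i(A)=w_i(R)+w_i(D)$. So both $R$ and $D$ satisfy the first and third inequalities of (2), and at least one of them satisfies the second. Since $v_i\in R$,

$$w_{i-1}(D)=w_i(D)\qquad\text{and}\qquad d_{i-1}(D)=d_i(A)-d_i(R)<i-1.$$

If $D$ satisfied the second inequality, it would therefore be an $(i-1)$-split, contradicting the choice of $i$. Hence $R$ satisfies it, and $R$ is a split of $X$. ∎

## 4. Proof of the theorem

Lemmas 1 and 2 show that $H$ is a mimicking network of the required size. To compute it, apply Lemma 4 once to each part that arises.

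By (1), every part has $d(X)\le ck$, and the splitting recursion has at most $ck$ levels. The parts on one level are disjoint, so their volumes sum to $O(cm)$. The total time is

$$O(ck\cdot 16^c\,c\cdot ck\cdot cm)=O(16^cc^4k^2m).\qquad ∎$$

**Remark.** Size $3^cck$ can also be achieved in deterministic polynomial time when $c$ is part of the input. If $3^c\ge 3m$, return the original graph with its capacities truncated at $c$. Counting edges with multiplicity, its size is at most $2m+cm\le3^cck$. Otherwise $16^cc^4=O(27^c)=O(m^3)$, and the algorithm above takes $O(k^2m^4)$ time.

## References

[1] P. Chalermsook, S. Das, B. Laekhanukit, D. Vaz. *Mimicking networks parameterized by connectivity.* arXiv preprint, October 2019.

[2] J. Chuzhoy. *On vertex sparsifiers with Steiner nodes.* STOC 2012. arXiv:1204.2844.

[3] Y. P. Liu, R. Peng, M. Sellke. *Vertex sparsifiers for c-edge connectivity.* arXiv:1910.10359.

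[4] P. Chalermsook, S. Das, Y. Kook, B. Laekhanukit, Y. P. Liu, R. Peng, M. Sellke, D. Vaz. *Vertex sparsification for edge connectivity.* SODA 2021. arXiv:2007.07862.

[5] Y. P. Liu. *Vertex sparsification for edge connectivity in polynomial time.* ITCS 2023. arXiv:2011.15101.

[6] H. Jiang, S.-E. Huang, T. Saranurak, T. Zhang. *Vertex sparsifiers for hyperedge connectivity.* ESA 2022.

[7] E. Eiben, R. Sharma, M. Wahlström. *Quasi-polynomial-sized vertex multicut-mimicking networks and kernelization for Vertex Multiway Cut.* arXiv:2611.07880.

[8] S. Kratsch, M. Wahlström. *Representative sets and irrelevant vertices: new tools for kernelization.* J. ACM 67(3), 2020.

[9] Koana and Kumabe. arXiv:2609.29141, as reported in [7].

[10] D. Marx. *Parameterized graph separation problems.* Theoretical Computer Science 351(3), 2006.

[11] J. Chen, Y. Liu, S. Lu. *An improved parameterized algorithm for the minimum node multiway cut problem.* Algorithmica 55(1), 2009.

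[12] B. Reed, K. Smith, A. Vetta. *Finding odd cycle transversals.* Operations Research Letters 32(4), 2004.

[13] M. Cygan, P. Komosa, D. Lokshtanov, Ma. Pilipczuk, Mi. Pilipczuk, S. Saurabh, M. Wahlström. *Randomized contractions meet lean decompositions.* arXiv:1810.06864.

[14] A. Anand, E. Kipouridis, K. Węgrzycki. *Counting over unbreakable decompositions: a single-exponential parameterized algorithm for Minimum Bisection.* arXiv:2611.08202.
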